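\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\law}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\giv}{\,|\,}
\newcommand{\one}{\mathbf 1}

\title{A short proof of translated Poisson\\ approximation for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a sum of $n$ integer valued random variables whose
distributions are governed by a finite Markov chain. A theorem of Barbour
and Lindvall places $W$ within $O(n^{-1/2})$ of a translated Poisson
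distribution in total variation. We give a short proof, in which the Stein
estimate follows from a single conditioning on three independent copies of
the chain. The proof applies directly to any initial distribution, and a
variant recovers the explicit bound for stationary chains. The
aperiodicity hypothesis in the original statement is too weak, as simple
random walk shows. We correct it, and determine exactly when the
approximation holds.
\end{abstract}

\section{Introduction}\label{intro}

The Stein--Chen method (Barbour, Holst \& Janson 1992) yields Poisson
approximations for many sums of dependent random variables, provided that
the mean and variance nearly agree. A shift along the integers removes
this restriction. Given $\mu\in\mathbb R$ and $\sigma^2\ge0$, put
\[
 \gamma:=\lfloor\mu-\sigma^2\rfloor,\qquad
 \lambda:=\mu-\gamma\in[\sigma^2,\sigma^2+1),
\]
and let $\TP(\mu,\sigma^2)$ be the Poisson distribution $\Po(\lambda)$
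translated by $\gamma$. Errors are measured in the total variation norm
$\|\nu\|:=\sum_j|\nu\{j\}|$. Approximations of this kind were obtained for
independent summands by Barbour \& Xia (1999) and \v Cekanavi\v cius \&
Vaitkus (2001), and for conditionally independent summands by R\"ollin
(2005).

Barbour \& Lindvall (2006), cited below as [BL] with the numbering of the
arXiv version, considered the following model. Let $X=(X_i)_{i\ge0}$ be an
irreducible aperiodic Markov chain on $E=\{0,\dots,K\}$, with any initial
distribution. Given $X$, let $Y_1,Y_2,\dots$ be independent and integer
valued, with $Y_i$ having distribution $F_{X_i}$. We assume throughout that
\[
 \kappa:=\max_{k\in E}\sum_y|y|^3F_k\{y\}<\infty,
\]
which is equivalent to the moment condition of [BL]. Write
$W_l:=\sum_{i=1}^lY_i$, $W:=W_n$, $\mu:=\ex W$ and $\sigma^2:=\var W$.
Their main result (Theorems 4.2--4.4) is that
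\begin{equation}\label{rate}
 \|\law(W)-\TP(\mu,\sigma^2)\|=O(n^{-1/2})
\end{equation}
under an aperiodicity hypothesis, with an explicit bound when $X$ is
stationary.

The hypothesis needs a correction. Start $X$ at $0$, let $S_1$ be its first
return time, and let $Q_c$ be the distribution of
$\sum_{i=1}^{S_1}(Y_i-c)$. Call a distribution $Q$ \emph{aperiodic} if
$Q\{e\ZZ\}<1$ for all integers $e\ge2$. In [BL], \eqref{rate} is asserted
whenever $Q_0$ is aperiodic, and \emph{this is false}. Let the $X_i$ be
independent and uniform on $\{0,1\}$, and let the $Y_i$ be independent fair
signs, independent of $X$. Then $Q_0$ charges both $0$ and $1$, so it is
even strongly aperiodic in the sense of [BL]. But $W$ is a simple random
walk and lies in $n+2\ZZ$, a set whose probability under $\TP(0,n)$ tends
to $1/2$. The remedy is to make the hypothesis invariant under integer
shifts of the $Y_i$, as the conclusion is:
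\begin{equation}\label{aper}
 Q_c\text{ is aperiodic for every }c\in\ZZ.
\end{equation}
The argument of [BL] itself requires \eqref{aper}; see the remark after
Lemma~\ref{span}.

We prove \eqref{rate} under \eqref{aper}. Take three independent copies of
the process, and cut them at the times when all three chains are at $0$.
Given what happens between two consecutive cuts, the three sums outside
that interval are independent and identically distributed. This turns the
error in Stein's identity into one Taylor remainder, and replaces the three
steps of Lemma~4.1 in [BL]. The proof of \eqref{rate} uses no time
reversal, random walk hitting estimates, splitting of states, or reduction
to the stationary case. Apart from basic facts about finite chains and
binomial distributions, it quotes only the classical Stein--Chen estimate.

Several ingredients come from earlier work. Localizing between the joint
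visits of \emph{two} copies to a reference state is the idea of [BL], and
Lemma~\ref{stein} is essentially their Lemma~2.2. The use of an auxiliary
variable independent of the local term is familiar in Stein's method
(Barbour, Karo\'nski \& Ruci\'nski 1989; Chen \& R\"ollin 2010). For two
state chains, Xia \& Zhang (2009) obtain such a variable by resampling a
stretch of the path. Deducing smoothness from embedded coin tosses goes
back to McDonald (1979), and is central in R\"ollin (2005). Among other
approaches, \v Cekanavi\v cius \& Mikalauskas (1999) use characteristic
functions and signed measures when $Y_i$ is a function of $X_i$. Barbour \&
Xia (2018) treat vectors of occupation times, with logarithmic factors in
the rate, and Zhang \& Xie (2026) use forward and backward couplings to get
the rate $n^{-1/2}$ in Wasserstein distance.

Section~\ref{tp} reduces the problem to a covariance estimate, and
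Section~\ref{coupling} treats smoothness and the three copies.
Section~\ref{main} proves \eqref{rate} in Theorem~\ref{thm}, and then
recovers the explicit bound of [BL] in Theorem~\ref{explicit}.
Section~\ref{periodic}, which is not needed for these results, settles the
cases in which \eqref{aper} fails. Thus \eqref{rate} is proved here in
every instance of the model in which it is true.

\section{Translated Poisson approximation}\label{tp}

For $f\colon\ZZ\to\mathbb R$, write $\Delta f(w):=f(w+1)-f(w)$, and let
$\|f\|$ be the supremum norm. We use the following fact (Barbour, Holst \&
Janson 1992, Lemma~1.1.1). For $\lambda>0$ and $\Gamma\subset\ZZ_+$, there
is a bounded function $f$ on $\ZZ_+$ with $f(0)=0$,
$\|\Delta f\|\le1/\lambda$ and
\begin{equation}\label{chen}
 \lambda f(k+1)-kf(k)=\one_\Gamma(k)-\Po(\lambda)\{\Gamma\},\qquad k\ge0.
\end{equation}

\begin{lemma}\label{stein}
Let $W$ be any integer valued random variable with mean $\mu$ and variance
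$\sigma^2\in(0,\infty)$. If
\begin{equation}\label{B}
 |\cov(W,f(W))-\sigma^2\,\ex\Delta f(W)|\le B\|\Delta f\|
\end{equation}
for all bounded $f$, then
$\|\law(W)-\TP(\mu,\sigma^2)\|\le2(B+2)/\sigma^2$.
\end{lemma}

\begin{proof}
Fix $\Gamma\subset\ZZ$. Solve \eqref{chen} for $(\Gamma-\gamma)\cap\ZZ_+$,
extend the solution by zero, and translate it by $\gamma$. Since
$\gamma+\lambda=\mu$, the resulting function $f$ satisfies
\[
 \lambda\Delta f(w)-(w-\mu)f(w)
 =\bigl(\one_\Gamma(w)-\TP(\mu,\sigma^2)\{\Gamma\}\bigr)\one[w\ge\gamma].
\]
Taking expectations and using \eqref{B} gives
\[
 |\pr(W\in\Gamma)-\TP(\mu,\sigma^2)\{\Gamma\}|
 \le(B+\lambda-\sigma^2)/\lambda+\pr(W<\mu-\lambda).
\]
By Chebyshev's inequality, this is at most $(B+2)/\sigma^2$.
\end{proof}

\section{Smoothness and the coupling}\label{coupling}

Call $(l,s)$ a \emph{loop} if the process started at $X_0=0$ has positive
probability that $X_l=0$ and $W_l=s$. Concatenation shows that a sum of
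loops is a loop. Hence the differences $s-s'$, over pairs of loops $(l,s)$
and $(l,s')$ of equal length, form a group $d\ZZ$, with $d\ge0$. Congruence
modulo $0$ will mean equality.

\begin{lemma}\label{span}
There is an integer $c$ such that $s\equiv cl\pmod d$ for every loop
$(l,s)$. Condition \eqref{aper} holds if and only if $d=1$.
\end{lemma}

\begin{proof}
As $X$ is aperiodic, there are loops of consecutive lengths, say
$(l_0,s_0)$ and $(l_0+1,s_0+c)$. For any loop $(l,s)$, the loops
$(l,s)+l(l_0,s_0)$ and $l(l_0+1,s_0+c)$ have equal length, so
$s\equiv cl\pmod d$. Thus $Q_c\{d\ZZ\}=1$, and \eqref{aper} forces $d=1$.
Conversely, if $Q_{c'}\{e\ZZ\}=1$ for some $c'$ and some $e\ge2$, then
$s\equiv c'l\pmod e$ for all loops, so $e$ divides $d$.
\end{proof}

\noindent\textbf{Remark.}
The proof in [BL] relies on their statement (3.8), that the difference
between the sums of two copies over a joint excursion from $0$ is strongly
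aperiodic. This difference lies in $d\ZZ$, so (3.8) implies \eqref{aper}.
The slip is the claim that (3.8) follows from their (3.7).

\medskip
For an integer valued $V$, put $D(V):=\|\law(V+1)-\law(V)\|$, and define
$D(V\giv\cdot)$ in the same way from the conditional distribution. Then $D$
is convex under mixing, does not increase when an independent variable is
added to $V$, and satisfies
\begin{equation}\label{parts}
 |\ex\Delta h(V)|\le\|h\|\,D(V).
\end{equation}
Let $\beta(t)\le2$ be the supremum, over integers $l\ge t$, of
$D(W_l\giv X_0=0)$ and $D(W_l\giv X_l=0)$. The first refers to the chain
started at $0$. The second refers to the given initial distribution, and is
omitted if $\pr(X_l=0)=0$.

\begin{lemma}\label{smooth}
If $d=1$, then $D(W_l\giv X_0,X_l)\le Cl^{-1/2}$ for all $l\ge1$, and
$\var W_l\ge l/C$ for all $l\ge C$, where $C$ does not depend on the
initial distribution. In particular, $\beta(t)=O(t^{-1/2})$.
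\end{lemma}

\begin{proof}
Take loops $(l_0,s)$ and $(l_0,s+1)$, choose $u$ so that all $u$-step
transition probabilities are positive, and set $m:=l_0+2u$. The chain can
go from any $x$ to $0$, round either loop, and on to any $y$, in $m$ steps
altogether. So each distribution $\law(W_m\giv X_0=x,X_m=y)$ charges two
consecutive integers. As $E$ is finite, there is a $p>0$ such that each of
them is a mixture giving weight $p$ to a translate of $\Bi(1,1/2)$.

Let $k:=\lfloor l/m\rfloor$, and condition on $X_0,X_m,\dots,X_{km}$ and
$X_l$. The sums over the $k$ blocks of length $m$ and over the remainder
are then independent. Hence we can write $W_l=V+M$, where $N\sim\Bi(k,p)$
blocks use their fair coin, and $M\sim\Bi(N,1/2)$ given $N$ and $V$. By
unimodality,
\[
 D(M\giv N)=2\max_j\binom Nj2^{-N}\le2(N+1)^{-1/2}.
\]
Since $\ex(N+1)^{-1}\le1/\{(k+1)p\}\le m/(pl)$, Jensen's inequality gives
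$D(W_l\giv X_0,X_l)\le2\sqrt{m/(pl)}$. Also $\var W_l\ge\ex N/4=kp/4$.
\end{proof}

Now let $(X',Y')$ and $(X'',Y'')$ be further independent copies of $(X,Y)$,
with sums $W'$ and $W''$. Call $j\in\{0,\dots,n\}$ a \emph{cut} if
$j\in\{0,n\}$ or $X_j=X'_j=X''_j=0$. Fix $1\le i\le n$, let $a<i\le b$ be
consecutive cuts, and put $\tau_i:=b-a$.

Since $X$ is aperiodic, $(X,X',X'')$ is an irreducible finite chain. It
therefore avoids $(0,0,0)$ at $k$ given consecutive times with probability
at most $C_1\theta^k$, where $C_1$ and $\theta<1$ depend only on the
transition matrix. Applying this on each side of $i$ gives
\begin{equation}\label{tail}
 \pr(\tau_i>2k)\le2C_1\theta^k,\qquad k\ge0.
\end{equation}

Write $A:=\sum_{a<j\le b}Y_j$ and $R:=W-A$, and define $A',R',A'',R''$ in
the same way. Let $\GG$ be generated by $a$, $b$, the three chains on
$[a,b]$, and their summands on $(a,b]$.

\begin{lemma}\label{outside}
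Given $\GG$, the sums $R,R',R''$ are independent and identically
distributed, and $D(R\giv\GG)\le\beta((n-\tau_i)/2)$.
\end{lemma}

\begin{proof}
The event $\{a=s,\,b=t\}$ is determined by the three chains on $[s,t]$. On
this event, by the Markov property at the fixed times $s$ and $t$, the six
sums over $(0,s]$ and $(t,n]$ are independent given $\GG$. The three left
sums have distribution $\law(W_s\giv X_s=0)$, or are empty if $s=0$. The
three right sums have distribution $\law(W_{n-t}\giv X_0=0)$. Finally,
$\max\{s,n-t\}\ge(n-\tau_i)/2$.
\end{proof}

\section{Main theorem}\label{main}

\begin{lemma}\label{key}
Inequality \eqref{B} holds with
$B=6\kappa\sum_{i=1}^n\ex\{\tau_i^2\,\beta((n-\tau_i)/2)\}$.
\end{lemma}

\begin{proof}
Because the three copies are independent,
\begin{multline}\label{identity}
 \cov(W,f(W))-\sigma^2\,\ex\Delta f(W)\\
 =\sum_{i=1}^n\ex\bigl[Y_i\{f(W)-f(W')-(W-W')\Delta f(W'')\}\bigr].
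\end{multline}
Fix $i$, and put $g(k):=\ex\{f(R+k)\giv\GG\}$. The variables
$Y_i,A,A',A''$ are $\GG$-measurable. By Lemma~\ref{outside}, $R-R'$ is
conditionally centred and independent of $R''$, and the conditional
expectation of the expression in braces is
\begin{equation}\label{taylor}
 g(A)-g(A')-(A-A')\Delta g(A'').
\end{equation}
This is a sum of $|A-A'|$ terms $\pm\{\Delta g(k)-\Delta g(A'')\}$, with
$k$ between $A$ and $A'$. Its modulus is thus at most
\[
 (|A|+|A'|)(|A|+|A'|+|A''|)\,\|\Delta^2g\|.
\]
By \eqref{parts} and Lemma~\ref{outside},
$\|\Delta^2g\|\le\|\Delta f\|\,\beta((n-\tau_i)/2)$. Lastly,
$|Y_i|(|A|+|A'|)(|A|+|A'|+|A''|)$ is bounded by a sum of $6\tau_i^2$
products of three absolute summands. Given the three chains, each product
has expectation at most $\kappa$, by H\"older's inequality.
\end{proof}

\begin{theorem}\label{thm}
For any initial distribution, if $\sigma^2>0$, then
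\[
 \|\law(W)-\TP(\mu,\sigma^2)\|\le\frac4{\sigma^2}
 \Bigl(1+3\kappa\sum_{i=1}^n\ex\{\tau_i^2\,\beta((n-\tau_i)/2)\}\Bigr).
\]
Under \eqref{aper}, this is $O(n^{-1/2})$, uniformly in the initial
distribution.
\end{theorem}

\begin{proof}
The inequality combines Lemmas \ref{stein} and \ref{key}. Under
\eqref{aper} we have $d=1$, by Lemma~\ref{span}. Lemma~\ref{smooth} and
\eqref{tail} then show that $\sigma^{-2}=O(n^{-1})$, and that the $i$-th
expectation is at most
\[
 \beta(n/4)\,\ex\tau_i^2+2n^2\,\pr(\tau_i>n/2)=O(n^{-1/2}),
\]
uniformly in $i$.
\end{proof}

This completes the proof of \eqref{rate}. The explicit bound in [BL] is
expressed through the meeting times of two chains rather than three. It can
be recovered by making the two comparisons in \eqref{identity} on nested
intervals. For two independent stationary copies of $X$, indexed by $\ZZ$,
let $\tau$ be the length of the interval $(a,b]$ between successive joint
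visits to $0$ that contains a fixed time.

\begin{theorem}\label{explicit}
If $X$ is stationary and $\sigma^2>0$, then
\[
 \|\law(W)-\TP(\mu,\sigma^2)\|
 \le4\bigl(1+6n\varphi(n)\,\kappa\,\ex\tau^2\bigr)/\sigma^2,
\]
where $\varphi(n):=\beta(n/4+1)+2n^2\max_i\pr(\tau_i>n/2-2)$.
\end{theorem}

\begin{proof}
Let $I_1=(a_1,b_1]$ be the smallest interval containing $i$ with endpoints
in $\{0,n\}\cup\{j:X_j=X'_j=0\}$. Let $I_2=(a_2,b_2]$ be the smallest
interval containing $I_1$ with endpoints in
$\{0,n\}\cup\{j:X_j=X''_j=0\}$. Note that $|I_2|\le\tau_i$. Put
\[
 V_1:=\sum_{j\in I_1}(Y_j-Y'_j),\qquad V_2:=\sum_{j\in I_2}(Y_j-Y''_j).
\]
The proof of Lemma~\ref{outside} applies to the first and second copies on
$I_1$, and to the first and third on $I_2$. In the latter case, we
condition on the $\sigma$-field $\GG_2$ generated by $I_2$ and all three
copies on $[a_2,b_2]$, for which $Y_iV_1$ is measurable. We obtain in turn
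\begin{gather*}
 \cov(Y_i,f(W))=\ex[Y_i\{f(W)-f(W-V_1)\}],\qquad
 \cov(Y_i,W)=\ex[Y_iV_1],\\
 \ex[Y_iV_1]\,\ex\Delta f(W)=\ex[Y_iV_1\Delta f(W'')]
 =\ex[Y_iV_1\Delta f(W-V_2)].
\end{gather*}
With $g(k):=\ex\{f(W+k)\giv\GG_2\}$, the $i$-th term of \eqref{identity} is
therefore $\ex[Y_i\{g(0)-g(-V_1)-V_1\Delta g(-V_2)\}]$. As in
Lemma~\ref{key}, its modulus is at most
\begin{equation}\label{nested}
 4\kappa\|\Delta f\|\,
 \ex\bigl\{|I_1|(|I_1|+|I_2|)\,\beta((n-|I_2|)/2)\bigr\}.
\end{equation}

We claim that $\ex\{|I_1|(|I_1|+|I_2|)\}\le3\ex\tau^2$. Run the chains on
$\ZZ$ and drop the artificial endpoints $0$ and $n$. This only enlarges the
intervals, and gives $|I_1|$ the distribution of $\tau$. Let $\pi$ be the
stationary distribution. Given $I_1$, the pair $(X,X'')$ starts afresh at
$b_1$ from $\delta_0\times\pi$. The pair $(X,X')$ starts afresh from the
same distribution at the first time $j\ge i$ with $X_j=0$. Comparing their
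hitting times of $(0,0)$ gives $\ex(b_2-b_1\giv I_1)\le\ex(b_1-i)$. In the
same way, looking backwards, $\ex(a_1-a_2\giv I_1)\le\ex(i-1-a_1)$. Hence
$\ex(|I_2|\giv I_1)\le|I_1|+\ex\tau$, and the claim follows.

Splitting \eqref{nested} according to whether $|I_2|\le n/2-2$, we find
that \eqref{B} holds with $B=12n\varphi(n)\,\kappa\,\ex\tau^2$. Now apply
Lemma~\ref{stein}.
\end{proof}

Theorem~4.2 of [BL] has the same form, with $14\,\ex Z^3$ in place of
$6\kappa$. There $Z$ dominates both tails of every $F_k$, so
$6\kappa\le12\,\ex Z^3$. Their smoothness coefficient $\tilde\beta(n/4)$ is
at least $\beta(n/4+1)$, since it measures the same shift distance jointly
with the end state, for the chain and for its reversal. The remaining term
of $\varphi(n)$ is exponentially small by \eqref{tail}, with constants
depending only on the transition matrix, as is the corresponding term in
[BL].

\section{The periodic case}\label{periodic}

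Suppose now that \eqref{aper} fails, so that $d\ne1$. For each $k\in E$,
choose a possible path from $k$ to $0$, of length $l_k$ and sum $s_k$, and
put $r(k):=cl_k-s_k$, with $c$ as in Lemma~\ref{span}. Take a path from $0$
to $X_0$, and close it into a loop either at once, or after following the
process for $n$ steps. Applying Lemma~\ref{span} to both loops gives
\begin{equation}\label{cong}
 W\equiv cn+r(X_n)-r(X_0)\pmod d.
\end{equation}
For $c=0$, this obstruction is discussed at the end of [BL].

If $d=0$ and $r$ is constant, then $W=cn$ and the approximation is exact.
If $d=0$ and $r$ is not constant, then $W$ takes at most $(K+1)^2$ values
while $\sigma^2$ has a finite positive limit, so the error stays away from
zero. For $d\ge2$, the residue of $W$ is the only obstruction.

\begin{theorem}\label{residue}
If $d\ge2$, then
\[
 \|\law(W)-\TP(\mu,\sigma^2)\|
 =\sum_{j=0}^{d-1}\Bigl|\pr(W\equiv j\bmod d)-\frac1d\Bigr|+O(n^{-1/2}).
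\]
\end{theorem}

\begin{proof}
Let $U$ be uniform on $\{0,\dots,d-1\}$ and independent of everything else.
Put $\bar h(w):=\ex h(w+U)$ and $D_d(V):=\|\law(V+d)-\law(V)\|$. Since
$\Delta\bar h(w)=\{h(w+d)-h(w)\}/d$, we have
\begin{equation}\label{partsd}
 |\ex\Delta\bar h(V)|\le\|h\|\,D_d(V).
\end{equation}
Lemma~\ref{smooth} holds for $D_d$, on using loops whose sums differ by $d$
and writing $dM$ for $M$. The proof of Lemma~\ref{key}, with \eqref{partsd}
in place of \eqref{parts}, then gives
\[
 \cov(W,\bar f(W))-\sigma^2\,\ex\Delta\bar f(W)=O(\sqrt n)\,\|\Delta f\|.
\]
The expression in \eqref{B} for $W+U$ differs from this by
\[
 \ex[(U-\ex U)\{f(W+U)-f(W)\}]-\var U\;\ex\Delta\bar f(W)
 =O(1)\,\|\Delta f\|.
\]
So Lemma~\ref{stein} applies to $W+U$ with $B=O(\sqrt n)$. Changing the
parameter and the translation of $\Po(\lambda)$ by $O(1)$ moves it by
$O(\lambda^{-1/2})$, because $\Po(\lambda+t)=\Po(\lambda)*\Po(t)$ and $D$
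is $O(\lambda^{-1/2})$ for a $\Po(\lambda)$ variable. Hence
\begin{equation}\label{WU}
 \|\law(W+U)-\TP(\mu,\sigma^2)\|=O(n^{-1/2}).
\end{equation}

Next, let $\chi_j:=\one[W\equiv j\bmod d]$, which by \eqref{cong} is a
function of $(X_0,X_n)$. We show that, uniformly over $\|h\|\le1$,
\begin{equation}\label{decouple}
 \cov(\chi_j,\bar h(W))=\ex[\chi_j\{\bar h(W)-\bar h(W')\}]=O(n^{-1/2}).
\end{equation}
Let $a$ and $b$ now be the first and last times in $[0,n]$ at which $X$ and
$X'$ are both at $0$. As for \eqref{tail}, $a$ and $n-b$ have geometric
tails, so we may restrict to the event that $a\le n/4$ and $b\ge3n/4$.
Condition on $a$, $b$, the two chains off $(a,b)$, and their summands off
$(a,b]$. This fixes $\chi_j$ and the two outer sums, whose difference has
bounded absolute mean. The two sums over $(a,b]$ have the same conditional
distribution, and its $D_d$ is $O(n^{-1/2})$. So \eqref{partsd} gives
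\eqref{decouple}.

Finally, for $\Gamma\subset\ZZ$, let $h_j$ be the indicator of
$\Gamma_j:=\Gamma\cap(j+d\ZZ)$. Then
$\one_\Gamma(W)=d\sum_j\chi_j\bar h_j(W)$, and \eqref{decouple} and
\eqref{WU} give
\[
 \pr(W\in\Gamma)=\sum_{j=0}^{d-1}d\,\ex\chi_j\;
 \TP(\mu,\sigma^2)\{\Gamma_j\}+O(n^{-1/2}),
\]
uniformly in $\Gamma$. Since
$\TP(\mu,\sigma^2)\{j+d\ZZ\}=1/d+O(n^{-1/2})$, the theorem follows.
\end{proof}

Let $\xi\sim\law(X_0)$ and $\xi'\sim\pi$ be independent. The distribution
of $(X_0,X_n)$ converges to that of $(\xi,\xi')$ exponentially fast. So,
for $d\ge2$, \eqref{cong} and Theorem~\ref{residue} show that \eqref{rate}
holds if $r(\xi')-r(\xi)$ is uniform modulo $d$, and that otherwise the
error tends to a positive limit.

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Barbour, A.\,D., Holst, L. \& Janson, S. (1992). \emph{Poisson
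Approximation}. Oxford University Press.
\item Barbour, A.\,D., Karo\'nski, M. \& Ruci\'nski, A. (1989). A central
limit theorem for decomposable random variables with applications to random
graphs. \emph{J. Combin. Theory Ser. B} \textbf{47}, 125--145.
\item Barbour, A.\,D. \& Lindvall, T. (2006). Translated Poisson
approximation for Markov chains. \emph{J. Theoret. Probab.} \textbf{19},
609--630; arXiv:0810.0599.
\item Barbour, A.\,D. \& Xia, A. (1999). Poisson perturbations.
\emph{ESAIM Probab. Statist.} \textbf{3}, 131--150.
\item Barbour, A.\,D. \& Xia, A. (2018). Multivariate approximation in
total variation using local dependence. arXiv:1807.06715.
\item \v Cekanavi\v cius, V. \& Mikalauskas, M. (1999). Signed Poisson
approximations for Markov chains. \emph{Stochastic Process. Appl.}
\textbf{82}, 205--227.
\item \v Cekanavi\v cius, V. \& Vaitkus, P. (2001). Centered Poisson
approximation via Stein's method. \emph{Lithuanian Math. J.} \textbf{41},
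319--329.
\item Chen, L.\,H.\,Y. \& R\"ollin, A. (2010). Stein couplings for normal
approximation. arXiv:1003.6039.
\item McDonald, D.\,R. (1979). On local limit theorem for integer-valued
random variables. \emph{Theory Probab. Appl.} \textbf{24}, 613--619.
\item R\"ollin, A. (2005). Approximation of sums of conditionally
independent variables by the translated Poisson distribution.
\emph{Bernoulli} \textbf{11}, 1115--1128.
\item Xia, A. \& Zhang, M. (2009). On approximation of Markov binomial
distributions. \emph{Bernoulli} \textbf{15}, 1335--1350.
\item Zhang, Y. \& Xie, Q. (2026). Wasserstein-$p$ central limit theorem
rates: from local dependence to Markov chains. arXiv:2601.08184.
\end{list}
\endgroup

\end{document}
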